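\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\var}{\operatorname{var}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Hh}{\mathcal H}

\begin{document}

\title{Graded algebras and the growth\\ of their central codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graded central codimensions count the multilinear graded polynomials of an algebra modulo those whose values are central. They vanish on commutative algebras, whose graded codimensions can grow exponentially. We prove that this is the only obstruction to comparing the two sequences. Every algebra graded by a finite group, over any field, has the same multilinear identities as the direct sum of a commutative algebra and an algebra whose graded codimensions agree with the given central ones up to a shift and a factor of order $n^2$. Over an algebraically closed field of characteristic zero we classify, for every finite group, the varieties of almost polynomial central growth. In contrast with the theorems of Kemer and Valenti, these varieties can form continuous families: a finite exclusion criterion exists precisely when every abelian subgroup has order $1$, $4$ or a prime. We also obtain a decomposition of the same kind for Hopf actions, and deduce that the central exponent exists and is an integer for PI-algebras acted on by a semisimple Hopf algebra.
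\end{abstract}

\maketitle

\section{Introduction}

The codimension sequence $c_n(A)$ of an associative algebra $A$ counts the multilinear polynomials of degree $n$ that are independent modulo the identities of $A$. Regev~\cite{Regev72} showed that it is exponentially bounded whenever $A$ is a PI-algebra. In characteristic zero, Kemer~\cite{Kemer} proved that it is polynomially bounded unless the variety of $A$ contains the Grassmann algebra $\Gr$ or the algebra $UT_2$ of upper triangular matrices. Valenti~\cite{Valenti} extended this theorem to gradings by a finite abelian group, where the excluded algebras again form a finite list.

The central codimensions $c_n^z(A)$, introduced in~\cite{Regev16}, are obtained by working modulo the polynomials with central values. Without a grading they follow the ordinary codimensions closely. Giambruno and Zaicev~\cite{GZ} proved that the two exponents coincide when $\exp(A)\geq 2$, and Cota and Veiga~\cite{CV} found the inequality
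\[
c_n(A)\leq 1+n\,c_{n-1}^z(A)+\binom n2 c_{n-2}^z(A).
\]
The varieties with at most linear central growth were classified by Cota, Ioppolo and Vieira~\cite{CIV}.

For an algebra graded by a finite group $G$, no such inequality can hold. The group algebra of an abelian subgroup $H$ has graded codimensions $|H|^n$, and its graded central codimensions are zero. Accordingly, the description in~\cite[Section~6]{CIV} of the algebras with bounded graded central codimensions involves an arbitrary commutative summand. For abelian $G$, La Mattina, Martino and Rizzo~\cite{LMR} established the existence of the graded central exponent and compared it with the graded exponent. The related sequence of proper central codimensions is studied in~\cite{BV,CM}.

We show that a commutative summand accounts for the whole discrepancy, at every rate of growth. Let $A$ be a $G$-graded algebra over an arbitrary field. Theorem~\ref{thm:split} produces graded algebras $B$ and $C$, with $C$ commutative, such that $A$ and $B\oplus C$ have the same multilinear graded identities and
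\[
c_n^{G,z}(A)\leq c_n^G(B)\leq \alpha\, n^2\, c_{n-2}^{G,z}(A)
\]
for a constant $\alpha$ and all large $n$. The factor $n^2$ cannot be lowered. The proof is combinatorial and does not assume that $A$ satisfies an identity. Its starting point is the computation of~\cite{CV}, which bounds the size of the commutator ideal. The new step is to control the remaining part of the algebra.

Our second result is the analogue of Kemer's theorem. For every finite group $G$ we give an explicit list of algebras such that a graded variety has polynomial central growth exactly when it contains none of them (Theorem~\ref{thm:kemer}). The list consists of gradings on $UT_2$ and $\Gr$, together with three families of noncommutative extensions of group algebras of prime order. Its members generate precisely the varieties of almost polynomial central growth. One family depends on a scalar, and this parameter cannot be removed. As a consequence, polynomial central growth is characterized by finitely many excluded algebras if and only if every abelian subgroup of $G$ has order $1$, $4$ or a prime. There is such a criterion for $\mathbb Z_4$ and for the alternating group $A_5$, but none for $\mathbb Z_6$.

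In the last section we use the Artin--Rees lemma to split off a commutative summand for actions of finite-dimensional Hopf algebras, with an unspecified power of $n$ in place of $n^2$. We do not determine the leading constant of the graded central codimensions, and we do not classify the graded varieties of a prescribed polynomial degree.

\section{Graded identities and graded central polynomials}\label{sec:prelim}

All algebras are associative and need not have a unit. The letter $G$ denotes a finite group with identity element $1$, and the base field $F$ is arbitrary unless we say otherwise. Direct sums of algebras are written with $\oplus$, and direct sums of vector spaces with $\dotplus$.

Let $F\langle X,G\rangle$ be the free graded algebra, without constant term, on variables $x_{i,g}$ of degree $g\in G$. We write $x_g,y_h,\ldots$ for variables of the indicated degrees. For a $G$-graded algebra $A$, let $\Id^G(A)$ be its $T_G$-ideal of graded identities, and let $\Id^{G,z}(A)$ be the space of polynomials all of whose graded evaluations lie in the center of $A$. The variety generated by $A$ is $\var^G(A)$, and $A\sim_{T_G}B$ means $\Id^G(A)=\Id^G(B)$. In characteristic zero, graded identities are determined by the multilinear ones. Hence in that case $A\otimes\Lambda\in\var^G(A)$ for every trivially graded commutative algebra $\Lambda$.

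A \emph{word} is a product of distinct variables, called its \emph{letters}. For a finite set $Y$ of variables, let $P_Y$ be the span of the words whose set of letters is $Y$, and put
\[
P_Y(A)=\frac{P_Y}{P_Y\cap \Id^G(A)},\qquad
P_Y^z(A)=\frac{P_Y}{P_Y\cap \Id^{G,z}(A)}.
\]
The space $P_Y(A)$ is graded by $G$, since the homogeneous components of an identity are identities. For $\mathbf g=(g_1,\ldots,g_n)\in G^n$ let $Y_{\mathbf g}=\{x_{1,g_1},\ldots,x_{n,g_n}\}$. The \emph{graded codimensions} and the \emph{graded central codimensions} of $A$ are
\[
c_n^G(A)=\sum_{\mathbf g\in G^n}\dim P_{Y_{\mathbf g}}(A),\qquad
c_n^{G,z}(A)=\sum_{\mathbf g\in G^n}\dim P^z_{Y_{\mathbf g}}(A).
\]
A polynomial $f$ is central exactly when $[f,x_g]$ is an identity for a new variable $x_g$ of each degree. Thus $c_n^{G,z}(A)$ depends only on the multilinear identities of $A$, and it does not increase on passing to an algebra of $\var^G(A)$. If $C$ is commutative, then $c_n^{G,z}(B\oplus C)=c_n^{G,z}(B)$.

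Let $K_Y(A)\subseteq P_Y(A)$ be the span of the differences of words. It has codimension at most one, and it is spanned by the elements $a[x,y]b$, where $x,y$ are letters and $a,b$ are possibly empty words. Set
\[
\kappa_n(A)=\sum_{\mathbf g\in G^n}\dim K_{Y_{\mathbf g}}(A).
\]
The second inequality below is a graded form of~\cite[Theorem~3.1]{CV}, and we follow the argument given there.

\begin{lemma}\label{lem:commutator}
For every $G$-graded algebra $A$ we have
\[
c_n^{G,z}(A)\leq 2|G|\,n\,c_{n-1}^{G,z}(A)\quad(n\geq2),\qquad
\kappa_n(A)\leq 3|G|^2n^2\,c_{n-2}^{G,z}(A)\quad(n\geq3).
\]
\end{lemma}

\begin{proof}
In a word with letters $x_1,\ldots,x_n$, the letter $x_1$ is adjacent to some $x_j$. Hence $P_Y$ is a sum of $2(n-1)$ subspaces, each obtained from a space $P_{Y'}$ with $|Y'|=n-1$ by substituting $x_1x_j$ or $x_jx_1$ for a variable. Substitution preserves centrality. For a fixed $j$ and a fixed order of the product, each degree sequence of $Y'$ comes from $|G|$ degree sequences of $Y$. This gives the first inequality.

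Modulo the elements $[w,x]$, with $w$ a word and $x$ a letter, every word is congruent to its cyclic shifts. Therefore
\[
a[x,y]b\equiv ba[x,y]=[bax,y]-[ba,y]x,
\]
and $K_Y(A)$ is spanned by the elements of the forms $[w,x]$ and $[w,y]x$. For fixed $x$ and $y$, these depend only on the class of $w$ modulo central polynomials. Summing over $\mathbf g$ we get
\[
\kappa_n(A)\leq |G|\,n\,c_{n-1}^{G,z}(A)+|G|^2n^2\,c_{n-2}^{G,z}(A),
\]
and the first inequality finishes the proof.
\end{proof}

The central codimensions can also be compared with the codimensions of a quotient. Let $I(A)$ be the span of the homogeneous elements $a\in A$ such that $a$ and $aA$ are central. It is the largest graded ideal of $A$ contained in the center.

\begin{proposition}\label{prop:quotient}
For every $n\geq1$,
\[
c_n^{G,z}(A)\leq c_n^G(A/I(A))\leq |G|\bigl(c_n^{G,z}(A)+c_{n+1}^{G,z}(A)\bigr).
\]
In particular, $c_n^{G,z}(A)=O(n^k)$ if and only if $c_n^G(A/I(A))=O(n^k)$.
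\end{proposition}

\begin{proof}
Identities of $A/I(A)$ are central on $A$, which gives the lower bound. Let $f\in P_Y$ have homogeneous components $f_s$, $s\in G$. Then $f$ vanishes on $A/I(A)$ whenever all the $f_s$ and $f_sx_t$ are central on $A$, where $x_t$ is a new variable of degree $t$. For each $s$ this imposes at most $\dim P_Y^z(A)+\sum_t\dim P_{Y\cup\{x_t\}}^z(A)$ linear conditions on $f$. Now sum over $s$ and $\mathbf g$.
\end{proof}

We shall use the following known results. Here $\Gr=\Gr_0\dotplus\Gr_1$ is the unital Grassmann algebra over $F$ on countably many generators.

\begin{theorem}\label{thm:known}
Let $A$ be a $G$-graded algebra over a field $F$ of characteristic zero.
\begin{enumerate}
\item If the neutral component of $A$ is a PI-algebra, then so is $A$ \cite{BC}.
\item If $A$ is a PI-algebra, then $\exp^G(A)=\lim_{n}\sqrt[n]{c_n^G(A)}$ exists and is an integer \cite{AG}.
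\item If $A$ is a PI-algebra, then there are an algebraically closed field $\Bbbk\supseteq F$ and a finite-dimensional $G\times\mathbb Z_2$-graded $\Bbbk$-algebra $D$ such that $A$ is $T_G$-equivalent, over $F$, to
\[
\Gr(D)=(\Gr_0\otimes_F D_0)\dotplus(\Gr_1\otimes_F D_1),
\]
where $D_0$ and $D_1$ are the even and odd parts of $D$ \cite{AKB}.
\item Such an algebra $D$ has a graded decomposition $D=(S_1\oplus\cdots\oplus S_r)\dotplus J$, with $J$ its radical and the $S_i$ graded simple \cite{SVO}. Each $S_i$ is the tensor product of a twisted group algebra and a matrix algebra $M_{k_i}(\Bbbk)$ whose diagonal matrix units have neutral degree. If $k_i=1$, then $S_i$ is a twisted group algebra of a subgroup of $G\times\mathbb Z_2$, with its natural grading \cite{BSZ}.
\end{enumerate}
\end{theorem}

\section{Algebras with exponential central codimension growth}\label{sec:algebras}

In this section $F$ is algebraically closed of characteristic zero. We introduce the algebras that appear in the classification, and we show that none of them lies in the variety of another.

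For $g\in G$, let $UT_2^g$ be $UT_2$ with $e_{11},e_{22}$ of degree $1$ and $e_{12}$ of degree $g$. For $h\in G$ with $h^2=1$, let $\Gr^h$ be the Grassmann algebra with all generators of degree $h$. The values $g=1$ and $h=1$ are allowed.

For each subgroup $\Delta\leq G$ of prime order $p$, fix a generator $c$. Write the group algebra as $F\Delta=F[u]$, where $\deg u=c$ and $u^p$ is the unit of $F\Delta$. We define three families of algebras of the form $F\Delta\dotplus J$, with $J$ the radical.

\begin{enumerate}
\item[(a)] For $g\in G$, the algebra $L(\Delta,g)$ has $J=F\Delta\,a$, a free left module on an element $a$ of degree $g$, and $J\cdot L(\Delta,g)=0$. Symmetrically, $L^*(\Delta,g)$ has $J=a\,F\Delta$ and $L^*(\Delta,g)\cdot J=0$.

\item[(b)] For $g\in G$, the algebra $M_\zeta(\Delta,g)$ is unital, $J^2=0$, and $J$ is generated by an element $a$ of degree $g$. If $g$ does not normalize $\Delta$, then $J$ has basis $\{u^iau^j\}$ and we put $\zeta=1$. If $gcg^{-1}=c^k$, then $J$ has basis $\{u^ia\}$ and
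\[
au=\zeta u^ka .
\]
Here $\zeta=1$ when $c^k\neq c$, while $\zeta$ is any nontrivial $p$th root of unity when $c^k=c$.

\item[(c)] For $g,h$ centralizing $\Delta$, let
\[
W_\lambda(\Delta,g,h)=F\Delta\otimes\operatorname{span}_F\{1,a,b,ab\},\qquad a^2=b^2=0,\quad ba=\lambda ab,
\]
with $\deg a=g$ and $\deg b=h$. If two of the cosets $\Delta$, $g\Delta$, $h\Delta$ coincide, we take $\lambda=-1$. If the three cosets are distinct, we take $\lambda=0$ when $gh\neq hg$, and any $\lambda\in F\setminus\{1\}$ when $gh=hg$.
\end{enumerate}

Let $\mathcal E_G$ consist of the algebras $UT_2^g$, $\Gr^h$ and those in (a), (b) and (c), for all $\Delta$. Multiplying the generators by powers of $u$ shows that, up to isomorphism, the dependence on $g$ and $h$ is only through $\Delta g$ for $L$, through $g\Delta$ for $L^*$, through $\Delta g\Delta$ for $M_\zeta$, and through $g\Delta$ and $h\Delta$ for $W_\lambda$. For $\lambda\neq0$ we also have $W_\lambda(\Delta,g,h)\cong W_{1/\lambda}(\Delta,h,g)$.

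\begin{lemma}\label{lem:exponential}
The graded central codimensions of every $U\in\mathcal E_G$ grow exponentially.
\end{lemma}

\begin{proof}
The ungraded central codimensions of $UT_2$ and $\Gr$ grow exponentially \cite{GZ}, and $c_n^z(U)\leq c_n^{G,z}(U)$ for any grading \cite[Section~6]{CIV}. For the other algebras there is a homogeneous element $d$ such that no $u^id$ is central. We may take $d=u$ in (a), and $d=a$ in (b) and (c). Hence a word $y_1\cdots y_{n-1}x$ with $\deg x=\deg d$ is noncentral for every choice of the degrees of the $y_i$ in $\Delta$. Thus $c_n^{G,z}(U)\geq p^{n-1}$.
\end{proof}

\begin{lemma}\label{lem:incomparable}
If $U,U'\in\mathcal E_G$ and $U'\in\var^G(U)$, then $U'\cong U$.
\end{lemma}

\begin{proof}
Variables with no specified degree are allowed to have any degree. We first show that $U$ and $U'$ are of the same type.

The polynomial $[x,y][z,w]$ vanishes on all members of $\mathcal E_G$ except the $\Gr^h$. The polynomial $z[y,x,x,x]z'$, with $x,z,z'$ of degree $1$, vanishes on all members except the $UT_2^g$. For $s\neq1$, the polynomial $x_s^3$ vanishes on $UT_2^g$ and on $\Gr^h$, and it vanishes on an algebra attached to $\Delta$ exactly when $s\notin\Delta$. So if $U'$ is a grading on $UT_2$ or on $\Gr$, then so is $U$. Otherwise both algebras are attached to the same subgroup $\Delta$, and we argue as follows.
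\begin{itemize}
\item Among the algebras attached to $\Delta$, only those of type $L$ satisfy $[x,y]z\equiv0$, and only those of type $L^*$ satisfy $z[x,y]\equiv0$.
\item Types $M$ and $W$ satisfy $[y,z,x]\equiv0$ for $x$ of degree $1$. Types $L$ and $L^*$ do not.
\item Type $W$ satisfies $[y,z,x]\equiv0$ for every $x$. Type $M$ does not, because commutation with $u$ is a nonzero diagonalizable operator.
\item If $g$ centralizes $\Delta$, then $M_\zeta(\Delta,g)$ satisfies
\begin{equation}\label{eq:zeta}
[y,z]x_c\equiv\zeta x_c[y,z],
\end{equation}
which fails in type $W$. If $g$ does not centralize $\Delta$, then $M_\zeta(\Delta,g)$ satisfies $[x_s,y_t]\equiv0$ for all $s,t$ centralizing $\Delta$, which also fails in type $W$.
\end{itemize}

It remains to compare parameters. Consider the unordered pairs $\{s,t\}$ for which $[x_s,y_t]$ is not an identity. Every such pair for $U'$ is also one for $U$. For $UT_2^g$ the only pair is $\{1,g\}$, and for $\Gr^h$ it is $\{h,h\}$. For $L$, $L^*$, $M_\zeta$ and $W_\lambda$ the pairs exist and lie in
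\[
\Delta\times\Delta g,\qquad \Delta\times g\Delta,\qquad \Delta\times\Delta g\Delta,\qquad g\Delta\times h\Delta,
\]
respectively. Hence the degrees or cosets defining $U$ and $U'$ agree, up to interchanging $g$ and $h$ in type $W$. A nontrivial $\zeta$ is determined by \eqref{eq:zeta}. Finally, if $\Delta$, $g\Delta$ and $h\Delta$ are distinct, the components of $W_\lambda(\Delta,g,h)$ of degrees $g$ and $h$ are $Fa$ and $Fb$. So this algebra satisfies $y_hx_g\equiv\lambda x_gy_h$, and this identity determines the relation between the generators of $U'$.
\end{proof}

\section{Splitting off a commutative summand}\label{sec:split}

In this section the field is arbitrary. Lemma~\ref{lem:commutator} bounds $\kappa_n(A)$, but $c_n^G(A)-\kappa_n(A)$ can be as large as $|G|^n$. We shall see that each subgroup of $G$ either makes $\kappa_n(A)$ large as well, or forces long words to behave commutatively.

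Let $H$ be a subgroup of $G$. An \emph{$H$-block} is a word of degree $1$ such that every element of $H$ is the degree of one of its nonempty prefixes. A word which is a product of $m$ such blocks is an \emph{$(H,m)$-chain}. A letter is \emph{outside $H$} if its degree is not in $H$. Chains may contain such letters. Substituting words for letters, with degrees preserved, takes $(H,m)$-chains to $(H,m)$-chains and does not decrease the number of letters outside $H$.

\begin{lemma}\label{lem:chains}
Let $v$ be an $(H,m)$-chain.
\begin{enumerate}
\item If $1\leq r\leq m$ and $h_1,\ldots,h_r\in H$ have product $1$, then $v$ is a product of $r$ nonempty words of degrees $h_1,\ldots,h_r$.
\item By deleting letters of $v$ one can obtain an $(H,m)$-chain with at most $m|G|^2$ letters.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cut the $i$th block after a nonempty prefix of degree $h_1\cdots h_i$, for each $i<r$.

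For (2), note that a word with more than $|G|$ letters has two nonempty prefixes of the same degree. Deleting the letters between their ends gives a shorter nonempty word of the same degree. Now cut each block into $|H|$ pieces, after prefixes whose degrees are the elements of $H\setminus\{1\}$, and shorten each piece to at most $|G|$ letters.
\end{proof}

Fix a $G$-graded algebra $A$, and let $j\geq0$. We call the pair $(H,j)$ \emph{active} if, for every $m$, there is a multilinear polynomial $a[x,y]b\notin\Id^G(A)$ with the following properties: $x,y$ are letters, one of the words $a,b$ has an $(H,m)$-chain as a factor, and $axyb$ has at least $j$ letters outside $H$.

\begin{lemma}\label{lem:active}
If $(H,j)$ is active, then $\kappa_n(A)\geq\binom nj|H|^{\,n-2j-6}$ for all $n\geq4j+10$.
\end{lemma}

\begin{proof}
Choose $a[x,y]b$ as in the definition with $m=(j+1)n$, and divide its chain into $j+1$ consecutive $(H,n)$-chains. One of them, say $v$, misses at least $j$ letters outside $H$. Indeed, if some of them has no letter outside $H$ we choose that one, and otherwise any choice will do.

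Mark $j$ letters outside $H$ which are not in $v$. After removing $v$, the factor $xy$ and the marked letters from $axyb$, we are left with at most $j+3$ maximal factors. Replace each of them by a new variable of the same degree. The result is not an identity, because $a[x,y]b$ is one of its consequences. It has $\ell\leq2j+5$ variables not in $v$, of which $j'\geq j$ are outside $H$.

Let $h_1,\ldots,h_{n-\ell}\in H$ have product $1$. By Lemma~\ref{lem:chains}(1) we may, in the same way, replace $v$ by a product of variables of these degrees. Therefore $K_Y(A)\neq0$ whenever the degrees of $Y$ are, in any order, the $\ell$ fixed degrees together with $h_1,\ldots,h_{n-\ell}$.

To count such sequences $\mathbf g\in G^n$, choose the positions of the $j'$ degrees outside $H$, put the other fixed degrees in the first free positions, and fill the remaining positions with $h_1,\ldots,h_{n-\ell}$. This gives $\binom n{j'}|H|^{n-\ell-1}$ distinct sequences. Since $j\leq j'\leq n/2$, the lemma follows.
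\end{proof}

\begin{theorem}\label{thm:split}
Let $A$ be an algebra over an arbitrary field, graded by a finite group $G$. There are $G$-graded algebras $B$ and $C$, and a constant $\alpha$, such that:
\begin{enumerate}
\item $C$ is commutative;
\item $A$ and $B\oplus C$ have the same multilinear graded identities;
\item $c_n^{G,z}(A)\leq c_n^G(B)\leq\alpha\,n^2\,c_{n-2}^{G,z}(A)$ for all sufficiently large $n$.
\end{enumerate}
In characteristic zero, $A\sim_{T_G}B\oplus C$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the $T_G$-ideal generated by the multilinear identities of $A$.

\smallskip
\emph{The algebra $C$.} Let $C$ be the quotient of $F\langle X,G\rangle$ by the $T_G$-ideal generated by $\Gamma$ and the homogeneous components of all commutators $[x_g,y_h]$. Then $C$ is commutative, and $P_Y(C)$ is the quotient of $P_Y(A)$ by the span of the homogeneous components of the elements of $K_Y(A)$. In particular, any single word spans $P_Y(C)$.

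The condition $P_Y(C)=0$ depends only on the number of letters of each degree, and it persists when $Y$ is enlarged. By Dickson's lemma there is an integer $\ell_0$ such that every $Y$ with $P_Y(C)=0$ has a subset $Y_0$ with $|Y_0|\leq\ell_0$ and $P_{Y_0}(C)=0$.

\smallskip
\emph{The algebra $B$.} Let $\mathcal I$ be the finite set of pairs $(H,j)$ such that $j$ is the least integer for which $(H,j)$ is not active. Choose $m$ so large that, for each pair in $\mathcal I$, there is no polynomial as in the definition of an active pair with this value of $m$. Put
\[
\ell_1=m|G|^2,\qquad s=\max\{\ell_0,\ell_1\}+2 .
\]
Call a word \emph{deep} if, for some $(H,j)\in\mathcal I$, it has at least $j$ letters outside $H$ and has an $(H,sm)$-chain as a factor. Let $B$ be the quotient of $F\langle X,G\rangle$ by the $T_G$-ideal generated by $\Gamma$ and the deep words. A deep word stays deep when it is multiplied by words, or when words are substituted for its letters. Hence $P_Y(B)$ is the quotient of $P_Y(A)$ by the span of the deep words.

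\smallskip
\emph{Proof of} (2). Fix $Y$ and compute in $P_Y(A)$. An \emph{anchor} is an $(H,m)$-chain with letters in $Y$, where $(H,j)\in\mathcal I$ and $Y$ has at least $j$ letters outside $H$. By the choice of $m$, if a word has an anchor as a factor, then the letters on its left can be permuted among themselves, and so can the letters on its right.

Thus all words beginning with a given anchor $v$ have the same class $\lambda(v)$, and all words ending with $v$ have the same class $\rho(v)$. If two anchors $v,v'$ have no common letter, some word begins with $v$ and ends with $v'$, so
\begin{equation}\label{eq:anchors}
\lambda(v)=\rho(v').
\end{equation}

Let $w\in P_Y$ be a deep word. It contains consecutive anchors $v_1,\ldots,v_s$. Permuting the letters on the left of $v_s$ gives $w=\lambda(v_1)$, and hence $w=\rho(v_i)$ for $i\geq2$. By Lemma~\ref{lem:chains}(2), each $v_i$ can be shortened to an anchor $\bar v_i$ with at most $\ell_1$ letters. Since $s\geq3$, equation \eqref{eq:anchors} yields
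\begin{equation}\label{eq:short}
w=\lambda(\bar v_i)=\rho(\bar v_i)\qquad(2\leq i\leq s).
\end{equation}
These $s-1$ anchors are pairwise disjoint, so one of them avoids any given set of at most $\max\{\ell_0,\ell_1\}$ letters. We use this twice.

First, let $w'\in P_Y$ be another deep word, possibly for a different pair of $\mathcal I$. By \eqref{eq:short}, $w'=\lambda(\bar v')$ for an anchor $\bar v'$ with at most $\ell_1$ letters. Choosing $\bar v_i$ disjoint from $\bar v'$, we get $w'=\rho(\bar v_i)=w$. So all deep words of $P_Y$ have the same class.

Second, suppose that $P_Y(C)=0$. Take $Y_0$ as above, choose $\bar v_i$ disjoint from $Y_0$, and let $t$ be a possibly empty word in the remaining letters. The map $f\mapsto\bar v_ift$ from $P_{Y_0}(A)$ to $P_Y(A)$ sends every word to $w$, so it kills $K_{Y_0}(A)$. It sends distinct homogeneous components into distinct homogeneous components. Therefore it also kills the homogeneous components of the elements of $K_{Y_0}(A)$, and these span $P_{Y_0}(A)$. Hence $w=0$.

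We conclude that the kernel of $P_Y(A)\to P_Y(B)$ is either zero or spanned by a word whose image in $P_Y(C)$ is nonzero. So $P_Y(A)$ embeds in $P_Y(B)\dotplus P_Y(C)$. As $B$ and $C$ satisfy $\Gamma$, this proves (2).

\smallskip
\emph{Proof of} (3). By (2), we have $c_n^{G,z}(A)=c_n^{G,z}(B)\leq c_n^G(B)$.

For the upper bound, let $q=sm|G|^2$ and $n\geq q|G|$. Given $\mathbf g\in G^n$, call a degree \emph{frequent} if it occurs at least $q$ times in $\mathbf g$. There is at least one frequent degree. Let $H$ be the subgroup generated by the frequent degrees, and let $j$ be the number of letters of $Y=Y_{\mathbf g}$ outside $H$. Then $j<q|G|$.

Every element of $H$ is a nonempty product of frequent degrees. By Lemma~\ref{lem:chains}(2), there is an $(H,sm)$-chain with at most $q$ letters, all of frequent degree, and so such a chain can be formed from letters of $Y$. If $(H,j)$ is not active, it follows that $P_Y$ contains a deep word, and then $\dim P_Y(B)\leq\dim K_Y(A)$. In every case $\dim P_Y(B)\leq\dim K_Y(A)+1$. Consequently,
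\[
c_n^G(B)\leq\kappa_n(A)+\sum_{\substack{(H,j)\ \mathrm{active}\\ j<q|G|}}\binom nj|G|^j|H|^{n-j}.
\]
The range of summation is finite and independent of $n$. By Lemma~\ref{lem:active}, each term is at most a constant multiple of $\kappa_n(A)$ for large $n$. Now Lemma~\ref{lem:commutator} gives (3).
\end{proof}

The factor $n^2$ is needed for both polynomial and exponential growth.

\begin{example}
Let $\operatorname{char}F=0$. Let $\Gr_2$ be the Grassmann algebra on two generators, trivially graded, so that $c_n(\Gr_2)=1+\binom n2$ and $c_n^z(\Gr_2)=1$ \cite{CIV}. Let $D$ be a unital commutative graded algebra and $A=\Gr_2\otimes D$. Then
\[
c_n^{G,z}(A)=c_n^G(D),\qquad \kappa_n(A)=\binom n2c_n^G(D).
\]
Any decomposition satisfying \textup{(1)} and \textup{(2)} has $c_n^G(B)\geq\kappa_n(A)$. One may take $D=FH$ with $H$ abelian, for which $c_n^G(D)=|H|^n$. One may also take $D=F[t_1,\ldots,t_k]/(t_1^2,\ldots,t_k^2)$ with all $t_i$ of degree $g\neq1$, for which $c_n^G(D)=\Theta(n^k)$.
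\end{example}

\begin{corollary}\label{cor:exponent}
Let $A$ be a $G$-graded PI-algebra over a field of characteristic zero. Then the limit $\exp^{G,z}(A)=\lim_n\sqrt[n]{c_n^{G,z}(A)}$ exists and is an integer. It equals $\exp^G(A)$ whenever $\exp^G(A)$ exceeds the order of every abelian subgroup of $G$.
\end{corollary}

\begin{proof}
The algebras $B$ and $C$ are PI-algebras. By Theorems~\ref{thm:split} and~\ref{thm:known}(2), the limit exists and equals $\exp^G(B)$. Moreover, $\exp^G(A)=\max\{\exp^G(B),\exp^G(C)\}$. Finally, $\dim P_Y(C)\leq1$, and $P_Y(C)=0$ unless the degrees of $Y$ generate an abelian subgroup. So $\exp^G(C)$ is at most the largest order of an abelian subgroup.
\end{proof}

Group algebras of abelian subgroups show that the threshold in the corollary is sharp. For $G=\{1\}$ we recover the theorem of~\cite{GZ}.

\section{Varieties of almost polynomial central growth}\label{sec:kemer}

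We return to an algebraically closed field $F$ of characteristic zero. A graded variety has \emph{almost polynomial central growth} if its graded central codimensions are not polynomially bounded, while those of each proper subvariety are. The following lemma explains where the families (a), (b) and (c) come from.

\begin{lemma}\label{lem:thickening}
Let $Q$ be a graded algebra containing a graded subalgebra $F\Delta=F[u]$, where $\Delta=\langle c\rangle$ has prime order $p$, and let $e=u^p$. Suppose that $\var^G(Q)$ contains no member of $\mathcal E_G$. Then $e$ is central in $Q$ and $eQ$ is commutative.
\end{lemma}

\begin{proof}
If $e$ is not central, there is a nonzero homogeneous element $a$, of degree $g$ say, with $ea=a$ and $ae=0$, or with $ae=a$ and $ea=0$. Then $u$ and $a$ generate $L(\Delta,g)$ or $L^*(\Delta,g)$. So $e$ is central. Replacing $Q$ by $eQ$, we may assume that $e=1$.

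Suppose that $[u,a]\neq0$ for some $a$ of degree $g$. For each such $a$, the trivial extension
\[
F[u]\dotplus\varepsilon F[u]aF[u]\subseteq Q\otimes F[\varepsilon]/(\varepsilon^2)
\]
belongs to $\var^G(Q)$. If $g$ does not normalize $\Delta$, the nonzero elements $u^iau^j$ have distinct degrees, and this algebra is $M_1(\Delta,g)$.

Let now $gcg^{-1}=c^k$. The operator $v\mapsto u^{-k}vu$ acts on $Q_g$, and its $p$th power is the identity. Replace $a$ by an eigenvector, so that $au=\zeta u^ka$ with $\zeta^p=1$. If $c^k=c$, we can choose $\zeta\neq1$, because $u$ does not centralize $Q_g$. If $c^k\neq c$, we replace $u$ by $\eta u$, where $\eta^p=1$ and $\eta^{k-1}=\zeta$, and this makes $\zeta=1$. In both cases we obtain $M_\zeta(\Delta,g)$. Hence $u$ is central.

Suppose finally that $[a,b]\neq0$ for homogeneous $a,b$ of degrees $g,h$. Since $u$ is central and invertible, $g$ and $h$ centralize $\Delta$. We first adjust $a$ and $b$ in two special cases, enlarging $Q$ by commuting scalars.
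\begin{itemize}
\item If $g\Delta=h\Delta$, multiply $b$ by a power of $u$ to get $g=h$. Tensor $Q$ with
\[
F[t_1,t_2,t_3,t_4]/(t_1t_3,\;t_2t_4,\;t_1t_4+t_2t_3)
\]
and replace $a,b$ by $t_1a+t_2b$ and $t_3a+t_4b$. The new elements anticommute. Their commutator is $2t_1t_4$ times the old one, so it is nonzero.
\item If exactly one of $g,h$ lies in $\Delta$, say $g$, multiply $a$ by a power of $u$ to get $g=1$. Tensor $Q$ with $F[t]$ and replace $a$ by $a+t$. Then $ab$ and $ba$ are linearly independent.
\end{itemize}
Let $T=Fab+Fba$. Possibly after interchanging $a$ and $b$, the space $T$ has a one-dimensional graded quotient in which $ab\neq0$ and $ba=\lambda ab$, with $\lambda$ permitted in (c). Indeed, if $\dim T=2$ we may impose $\lambda=-1$ when $gh=hg$, and $\lambda=0$ otherwise. If $\dim T=1$ we take $T$ itself. Then $\lambda\neq1$, the grading forces $\lambda=0$ when $gh\neq hg$, and $\lambda=-1$ in the first special case.

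In $Q\otimes F[\tau,\varepsilon_1,\varepsilon_2]/(\tau^p-1,\varepsilon_1^2,\varepsilon_2^2)$, the elements $u\tau$, $a\varepsilon_1$ and $b\varepsilon_2$ generate a graded subalgebra isomorphic to
\[
F\Delta\otimes\bigl(F\dotplus Fa\varepsilon_1\dotplus Fb\varepsilon_2\dotplus T\varepsilon_1\varepsilon_2\bigr).
\]
It has $W_\lambda(\Delta,g,h)$ as a graded quotient, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:kemer}
Let $A$ be an algebra graded by a finite group $G$, over an algebraically closed field of characteristic zero. The following conditions are equivalent:
\begin{enumerate}
\item The sequence $c_n^{G,z}(A)$ is polynomially bounded.
\item $A\sim_{T_G}B\oplus C$, where $C$ is commutative and $c_n^G(B)$ is polynomially bounded.
\item No member of $\mathcal E_G$ belongs to $\var^G(A)$.
\end{enumerate}
If they hold and $c_n^{G,z}(A)=O(n^k)$, then $B$ can be chosen with $c_n^G(B)=O(n^{k+2})$.
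\end{theorem}

\begin{proof}
The equivalence of (1) and (2), and the last assertion, follow from Theorem~\ref{thm:split}. Lemma~\ref{lem:exponential} gives $(1)\Rightarrow(3)$. We prove $(3)\Rightarrow(2)$.

Since the trivially graded $UT_2$ is not in $\var^G(A)$, the neutral component of $A$ is a PI-algebra. By Theorem~\ref{thm:known}, we may replace $A$ by $Q=\Gr(D)$, where $D=(S_1\oplus\cdots\oplus S_r)\dotplus J$. We regard $D_0$ as a subalgebra of $Q$.

Let $f,f'\in D$ be orthogonal idempotents of neutral degree. If $fDf'$ contains a nonzero element $a$ of degree $(g,\epsilon)$, then $f$, $f'$ and $\xi\otimes a$, for any nonzero $\xi\in\Gr_\epsilon$, span a copy of $UT_2^g$ over $F$. Hence $fDf'=0$. It follows that each $S_i$ is a twisted group algebra of a subgroup $H_i\leq G\times\mathbb Z_2$, and that the units $e_i$ of the $S_i$ satisfy $e_iDe_j=0$ for $i\neq j$.

Suppose that $H_i$ contains a nontrivial even element. Then it contains an element $(c,0)$ of prime order $p$, with $c$ the chosen generator of $\langle c\rangle$. As $\Bbbk$ is algebraically closed, $S_i$ has an element $u$ of this degree with $u^p=e_i$. By Lemma~\ref{lem:thickening}, $e_i$ is central and $e_iQ$ is commutative. Let $e$ be the sum of all these $e_i$. Then
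\[
Q=eQ\oplus\Gr(D'),\qquad D'=\{d-ed\mid d\in D\},
\]
and $C=eQ$ is commutative.

For the remaining indices, $|H_i|\leq2$. If $H_i$ contained an odd element $(h,1)$, then $h^2=1$ and $\Gr(S_i)$ would contain $\Gr^h$. So $S_i=\Bbbk e_i$ for every simple component of $D'$.

It remains to bound the codimensions of $B=\Gr(D')$ over $F$. Let $J^q=0$. It suffices to evaluate multilinear polynomials on elements $\xi\otimes d$, with $d$ homogeneous and lying in the radical or in some $\Bbbk e_i$. All words vanish unless fewer than $q$ entries are radical and all the other entries involve the same $e_i$. In that case every variable of nonneutral degree receives a radical entry. Moreover, the value of a word depends only on the order of the radical entries and on which of the gaps around them are occupied by other entries. Thus a polynomial is an identity provided that its coefficients sum to zero over each such pattern. This gives
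\[
c_n^G(B)\leq q!\,2^q\sum_{j<q}\binom nj|G|^j,
\]
and (2) follows.
\end{proof}

\begin{corollary}\label{cor:almost}
The $G$-graded varieties of almost polynomial central growth are exactly the varieties $\var^G(U)$ with $U\in\mathcal E_G$. Nonisomorphic members of $\mathcal E_G$ generate distinct varieties.
\end{corollary}

\begin{proof}
A variety of almost polynomial central growth contains some $U\in\mathcal E_G$ by Theorem~\ref{thm:kemer}, and it equals $\var^G(U)$ by Lemma~\ref{lem:exponential}. Conversely, by Lemma~\ref{lem:incomparable}, a proper subvariety of $\var^G(U)$ contains no member of $\mathcal E_G$. So it has polynomial central growth. The last statement is again Lemma~\ref{lem:incomparable}.
\end{proof}

For the trivial group only $UT_2$ and $\Gr$ remain. For $G=\mathbb Z_2$ there are eight such varieties, and for $G=\mathbb Z_p$ with $p$ an odd prime there are $2p+3$.

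\begin{corollary}\label{cor:finite}
For a finite group $G$, the following conditions are equivalent:
\begin{enumerate}
\item There is a finite set $\mathcal F$ of $G$-graded algebras such that a graded variety has polynomial central growth if and only if it contains no member of $\mathcal F$.
\item There are only finitely many $G$-graded varieties of almost polynomial central growth.
\item Every abelian subgroup of $G$ has order $1$, $4$ or a prime.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). No member of $\mathcal F$ has polynomial central growth. Each variety of almost polynomial central growth contains a member of $\mathcal F$, and is therefore generated by it. This gives (2). The converse follows from Theorem~\ref{thm:kemer} and Corollary~\ref{cor:almost}.

The list $\mathcal E_G$ has infinitely many isomorphism classes exactly when the parameter $\lambda$ is free for some $\Delta$, $g$ and $h$. This happens if and only if some abelian subgroup contains a subgroup $\Delta$ of prime order and of index at least $3$. An abelian group has such a subgroup if and only if its order is composite and different from $4$.
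\end{proof}

\section{Applications to Hopf actions}\label{sec:hopf}

A $G$-grading is an action of the dual of the group algebra. We now show that a commutative summand can be split off for any finite-dimensional Hopf algebra, if we allow a larger power of $n$ and assume $\operatorname{char}F=0$.

Let $\Hh$ be a Hopf algebra of finite dimension $d$, with antipode $S$, and let $V$ be the vector space with basis $x_1,x_2,\ldots$. The free $\Hh$-module algebra is the tensor algebra of $\Hh\otimes V$, without constant term. Its multilinear polynomials of degree $n$ are the combinations of the monomials $(h_1x_{\sigma(1)})\cdots(h_nx_{\sigma(n)})$. For an $\Hh$-module algebra $A$, let $c_n^\Hh(A)$ and $c_n^{\Hh,z}(A)$ be the dimensions of this space modulo identities and modulo central polynomials. The proof of Lemma~\ref{lem:commutator} applies with other constants. It gives
\begin{equation}\label{eq:hopf}
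c_n^{\Hh,z}(A)\leq\alpha n\,c_{n-1}^{\Hh,z}(A),\qquad \kappa_n\leq\alpha n^2c_{n-2}^{\Hh,z}(A),
\end{equation}
where $\alpha$ depends only on $d$, and $\kappa_n$ is the dimension of the $n$th multilinear part of the commutator ideal of the relatively free algebra.

\begin{theorem}\label{thm:hopf}
Let $A$ be an $\Hh$-module algebra over a field of characteristic zero. Then $A$ has the same $\Hh$-identities as a direct sum $B\oplus C$, where $C$ is commutative and, for some integers $\beta,\gamma$ and all large $n$,
\[
c_n^{\Hh,z}(A)\leq c_n^\Hh(B)\leq n^\gamma c_{n-\beta}^{\Hh,z}(A).
\]
\end{theorem}

\begin{proof}
Let $R$ be the relatively free algebra of $A$ on $x_1,x_2,\ldots$, a polynomial representation of $GL(V)$. Let $K_0$ be its commutator ideal and $K=\Hh K_0$. The formulas
\[
(hk)r=\sum h_{(1)}\bigl(k\,S(h_{(2)})r\bigr),\qquad r(hk)=\sum h_{(2)}\bigl((S^{-1}(h_{(1)})r)\,k\bigr)
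\]
show that $K$ is an ideal. Let $I$ be the set of $f\in R$ such that $hf$ and $(hf)R$ are central for all $h\in\Hh$. Both $K$ and $I$ are $\Hh$-stable ideals, invariant under the endomorphisms of $R$. A central ideal annihilates all commutators, so $IK_0=0$. By the second formula, $IK=0$.

Put $C=R/K$, and let $C^\#$ be $C$ with a unit adjoined. Then $I$ is a $C^\#$-module. The algebra $C^\#$ is a quotient of the symmetric algebra of $\Hh\otimes V$, so it involves only partitions with at most $d$ rows. By Hilbert's basis theorem in $d$ variables $x_i$, the image $\bar I$ of $I$ in $C$ is generated by a $GL(V)$-subrepresentation of finite length. Lift this subrepresentation to $I$, and let $I_0$ be the $C^\#$-submodule that it generates. Then $I=I_0+(I\cap K)$, and hence
\[
I^{m+1}=\bar I^{\,m}I_0\qquad(m\geq1).
\]

The module $I_0$ involves only partitions with at most $r$ rows, for some $r$. So a subrepresentation of $I_0$ is zero if it contains no nonzero polynomial in $x_1,\ldots,x_r$. In these variables, $I_0$ is a finitely generated module over a noetherian commutative ring. By the Artin--Rees lemma, for large $m$ we have
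\[
I^{m+1}\cap K=\bar I^{\,m}I_0\cap(I_0\cap K)\subseteq\bar I\,(I_0\cap K)=0 .
\]
Set $B=R/I^{m+1}$. Then $R$ embeds in $B\oplus C$, so $A$ and $B\oplus C$ have the same identities. The lower bound follows.

For the upper bound, the $n$th multilinear part of $K$ has dimension at most $d\kappa_n$. Next, $C^\#/\bar I^{\,m+1}$ has a finite filtration whose factors are $C^\#/\bar I$-modules generated by representations of finite length, in degrees at most $b$ say. Its $n$th multilinear part therefore has dimension
\[
O\Bigl(n^b\sum_{k=n-b}^nc_k^\Hh(R/I)\Bigr).
\]
As in Proposition~\ref{prop:quotient}, $c_k^\Hh(R/I)\leq d\bigl(c_k^{\Hh,z}(A)+c_{k+1}^{\Hh,z}(A)\bigr)$. Repeated use of \eqref{eq:hopf} bounds all these quantities by a power of $n$ times $c_{n-b-2}^{\Hh,z}(A)$.
\end{proof}

\begin{corollary}
Let $\Hh$ be a finite-dimensional semisimple Hopf algebra over a field of characteristic zero, and let $A$ be an $\Hh$-module algebra satisfying an ordinary polynomial identity. Then $\lim_n\sqrt[n]{c_n^{\Hh,z}(A)}$ exists and is an integer. It equals the $\Hh$-exponent of $A$ whenever the latter exceeds $\dim\Hh$.
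\end{corollary}

\begin{proof}
Karasik~\cite{Karasik} proved that, for semisimple $\Hh$, the limit $\lim_n\sqrt[n]{c_n^\Hh(B)}$ exists and is an integer for every $\Hh$-module PI-algebra $B$. Apply this to the algebra $B$ of Theorem~\ref{thm:hopf}, and note that $c_n^\Hh(C)\leq(\dim\Hh)^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} E. Aljadeff and A. Giambruno. \emph{Multialternating graded polynomials and growth of polynomial identities}. Proc. Amer. Math. Soc. 141 (2013) 3055--3065.

\bibitem{AKB} E. Aljadeff and A. Kanel-Belov. \emph{Representability and Specht problem for $G$-graded algebras}. Adv. Math. 225 (2010) 2391--2428.

\bibitem{BSZ} Yu. A. Bahturin, S. K. Sehgal and M. V. Zaicev. \emph{Finite-dimensional simple graded algebras}. Sb. Math. 199 (2008) 965--983.

\bibitem{BV} F. S. Benanti and A. Valenti. \emph{Varieties of group-graded algebras of proper central exponent greater than two}. arXiv:2505.07410 (2025).

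\bibitem{BC} J. Bergen and M. Cohen. \emph{Actions of commutative Hopf algebras}. Bull. London Math. Soc. 18 (1986) 159--164.

\bibitem{CIV} W. Q. Cota, A. Ioppolo and A. C. Vieira. \emph{Varieties of associative algebras with slow central codimension growth}. arXiv:2611.01244 (2026).

\bibitem{CM} W. Q. Cota and D. Martinez Correa. \emph{Group gradings, graded identities and central polynomials of algebras with almost polynomial $\delta$-growth}. arXiv:2610.17408 (2026).

\bibitem{CV} W. Q. Cota and F. Veiga. \emph{Central and proper central codimensions: polynomial growth and stable multiplicities}. arXiv:2612.02282 (2026).

\bibitem{GZ} A. Giambruno and M. Zaicev. \emph{Central polynomials of associative algebras and their growth}. Proc. Amer. Math. Soc. 147 (2019) 909--919.

\bibitem{Karasik} Y. Karasik. \emph{Kemer's theory for $H$-module algebras with application to the PI exponent}. J. Algebra 457 (2016) 194--227.

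\bibitem{Kemer} A. R. Kemer. \emph{Varieties of finite rank}. Proc. 15th All-Union Algebraic Conf., vol. 2, Krasnoyarsk, 1979, p. 73 (in Russian).

\bibitem{LMR} D. La Mattina, F. Martino and C. Rizzo. \emph{Central polynomials of graded algebras: capturing their exponential growth}. J. Algebra 600 (2022) 45--70.

\bibitem{Regev72} A. Regev. \emph{Existence of identities in $A\otimes B$}. Israel J. Math. 11 (1972) 131--152.

\bibitem{Regev16} A. Regev. \emph{Growth for the central polynomials}. Comm. Algebra 44 (2016) 4411--4421.

\bibitem{SVO} D. \c{S}tefan and F. Van Oystaeyen. \emph{The Wedderburn--Malcev theorem for comodule algebras}. Comm. Algebra 27 (1999) 3569--3581.

\bibitem{Valenti} A. Valenti. \emph{Group graded algebras and almost polynomial growth}. J. Algebra 334 (2011) 247--254.

\end{thebibliography}

\end{document}
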